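\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\VQ}{V^{(\cQ)}}
\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\com}{\operatorname{com}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Pow}{\operatorname{Pow}}
\newcommand{\g}{^{\mathrm{g}}}
\newcommand{\vu}{\vec{u}}
\newcommand{\vx}{\vec{x}}
\newcommand{\vtimes}{\mathbin{\bar{\otimes}}}

\title{\bf Transfer principle for unbounded formulas\\ in quantum set theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

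\begin{document}
\maketitle

\begin{abstract}
Ozawa's transfer principle states that a theorem of ZFC with only bounded quantifiers holds in Takeuti's quantum set theory with truth value at least the commutator of its parameters. Here, the principle is extended to formulas with arbitrarily many unbounded quantifiers, each relativized by a commutator in the manner of Takeuti's axioms. For every complete orthomodular lattice, the truth value of a prenex formula is computed from its values in Boolean valued models, and it follows that every theorem of ZFC transfers once it is written in prenex form. All theorems transfer, in whatever form they are written, if and only if the maximal Boolean subalgebras of the lattice satisfy a local isomorphism condition. For the projection lattice of a von Neumann algebra on a separable Hilbert space, this condition is shown to hold exactly when the algebra is finite. For these logics, the full transfer principle is therefore equivalent to the modular law of Birkhoff and von Neumann.
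\end{abstract}

\section{Introduction}

The logic that Birkhoff and von Neumann \cite{BN36} proposed for quantum mechanics became the basis of a set theory in the work of Takeuti \cite{Ta81}. He built a universe $\VQ$ over the projection lattice $\cQ$ of a Hilbert space, following the pattern of the Boolean valued universes of Scott and Solovay. Many laws of classical logic fail in $\VQ$. To locate the failure, Takeuti attached to each tuple $\vu=(u_1,\ldots,u_n)$ of quantum sets its commutator $\com(\vu)\in\cQ$, and he verified versions of the axioms of ZFC in which quantifiers are relativized by commutators.

Since classical inference is not available in $\VQ$, the validity of axioms does not carry over to their consequences. Ozawa \cite{Oz07} bypassed the axioms by proving directly that
\begin{equation}\label{eq:ozawa}
\com(\vu)\le\val{\phi(\vu)}
\end{equation}
for every $\Delta_0$-formula $\phi$ provable in ZFC, where $\cQ$ is the projection lattice of any von Neumann algebra. He later extended (\ref{eq:ozawa}) to all complete orthomodular lattices \cite{Oz17} and to a general class of interpretations of the implication and the bounded quantifiers \cite{Oz21}. These results, as well as the recent formulation in \cite{Oz24}, are confined to $\Delta_0$-formulas. The restriction cannot simply be dropped, because (\ref{eq:ozawa}) holds for all theorems of ZFC only if $\cQ$ is a Boolean algebra \cite{Oz17}.

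Thus, unbounded quantifiers have been treated for individual axioms, with commutators inserted, whereas a general principle has been available for bounded formulas; see \cite[\S7]{Oz21b} for a survey of both. In this paper, we establish a general principle for unbounded formulas. Given a formula $\phi$, let $\phi\g$ be obtained by the replacements
\[
\exists y\,\psi\ \mapsto\ \exists y\,(\com(\vx,y)\wedge\psi),
\qquad
\forall y\,\psi\ \mapsto\ \forall y\,(\com(\vx,y)\to\psi),
\]
where $\vx,y$ are the free variables of $\psi$. This is the relativization that appears in Takeuti's Axiom of Power Set, and it leaves $\Delta_0$-formulas unchanged. We ask when a theorem $\phi$ of ZFC satisfies
\begin{equation}\label{eq:transfer}
\com(\vu)\le\val{\phi\g(\vu)}\quad\mbox{for all $\vu$ in $\VQ$},
\end{equation}
and we give three answers.

First, (\ref{eq:transfer}) holds for every theorem consisting of a string of unbounded quantifiers followed by a $\Delta_0$-formula (Theorem \ref{th:prenex}). This is proved for all complete orthomodular lattices and for the interpretations covered by the transfer principle of \cite{Oz21}. The empty string gives back (\ref{eq:ozawa}), and every theorem of ZFC is logically equivalent to one of this form.

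Second, (\ref{eq:transfer}) holds for all theorems, with no condition on their form, if and only if any two maximal Boolean subalgebras of $\cQ$ are locally isomorphic over their intersection, in a sense defined in Section \ref{se:full} (Theorem \ref{th:full}).

Third, if $\cQ$ is the projection lattice of a von Neumann algebra $\cM$ on a separable Hilbert space, then (\ref{eq:transfer}) holds for all theorems if and only if $\cM$ is finite (Theorem \ref{th:vN}). In particular, it holds for the type II$_1$ factors on such a space, and it fails for Takeuti's original model in infinite dimension. We know of no earlier transfer principle that covers all theorems of ZFC over a non-Boolean orthomodular lattice.

The proofs use the method of restricting quantum sets from \cite{Ta81,Oz07}. The idea of regarding Boolean valued universes over algebras of projections as reference frames is due to Davis \cite{Da77}. Our second result says that full transfer amounts to the agreement of these frames on the sets that they share. To analyze this agreement we adapt a classical argument on Boolean algebras with a common generic extension (see \cite{Gr75}), and we use the relative form of Maharam's theorem \cite{Ma50,Fr}.

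Section \ref{se:logic} fixes the lattice theoretic notions, and Section \ref{se:universe} compares $\VQ$ with the Boolean valued universes inside it. Section \ref{se:prenex} evaluates the relativized quantifiers and proves the transfer principle for prenex theorems. Section \ref{se:full} characterizes the logics for which all theorems transfer. Section \ref{se:operator} applies the characterization to von Neumann algebras. Section \ref{se:remarks} discusses the scope of the results.

\section{Quantum logic and Boolean contexts}\label{se:logic}

By a {\em logic} we mean a complete orthomodular lattice $\cQ$ with $0\ne1$. Elements $a,b\in\cQ$ {\em commute} iff $a=(a\wedge b)\vee(a\wedge b^\perp)$, and are {\em orthogonal} iff $a\le b^\perp$. For $A\subseteq\cQ$, let $A^!$ be the set of elements commuting with all members of $A$, and let $A\wedge p=\{a\wedge p\mid a\in A\}$. A set of the form $A^!$ is a {\em sublogic}. A {\em block} is a set $B$ with $B=B^!$. We use the following standard facts; see \cite{Kal83} or \cite[\S2]{Oz21}.

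(Q1) Commutation is symmetric. Comparable elements commute, and so do orthogonal elements. Every sublogic is closed under $\perp$ and under arbitrary joins and meets.

(Q2) If $a$ and all $a_i$ commute with $p$, then $(\bigvee_i a_i)\wedge p=\bigvee_i(a_i\wedge p)$ and $a^\perp\wedge p=(a\wedge p)^\perp\wedge p$.

(Q3) Every pairwise commuting set is contained in a block, and every block is a complete Boolean algebra under the operations of $\cQ$.

(Q4) For each $A\subseteq\cQ$ there is a largest $p\in A^!$ such that $A\wedge p$ is pairwise commuting.

The element in (Q4) is the {\em commutator} $\com(A)$, called the Boolean domain in \cite{Oz07}. Clearly $A\subseteq A'$ implies $\com(A')\le\com(A)$.

Following \cite{Oz21}, we fix two binary operations $\to$ and $*$ on $\cQ$ with the properties below, in which $f$ stands for either of them.

(L1) $f(a,b)\in\{a,b\}^{!!}$.

(L2) If $a$ and $b$ commute with $p$, then $f(a,b)\wedge p=f(a\wedge p,b\wedge p)\wedge p$.

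(L3) If $a$ commutes with $b$, then $a\to b=a^\perp\vee b$ and $a*b=a\wedge b$.

\noindent
The choice made in \cite{Ta81,Oz07} is $a\to b=a^\perp\vee(a\wedge b)$ and $a*b=a\wedge b$.

A {\em context} is a set $K=B\wedge p$, where $B$ is a block and $p\in B$. It is a complete Boolean algebra with {\em unit} $p$ and complement $a\mapsto a^\perp\wedge p$. We allow the degenerate case $p=0$. If $q\in K$, then $K\wedge q$ is again a context.

\begin{Proposition}\label{pr:context}
Let $K$ be a context with unit $p$.

(i) We have $a\in K^!$ if and only if $a$ commutes with $p$ and $a\wedge p\in K$.

(ii) The map $a\mapsto a\wedge p$ from $K^!$ to $K$ preserves all joins and meets, and carries $\perp$, $\to$, $*$ to the complement, the implication, and the meet of the Boolean algebra $K$.

(iii) If $K'$ is a context including $K$, then $K'\wedge p=K$.
\end{Proposition}
\begin{proof}
Write $K=B\wedge p$. Let $a\in K^!$. Then $a$ commutes with $p$. For $b\in B$, the element $a\wedge p$ commutes with $b\wedge p$ and with $b\wedge p^\perp$, hence with their join $b$. Thus $a\wedge p\in B^!=B$, so that $a\wedge p\in K$. Conversely, if $a$ commutes with $p$ and $a\wedge p\in K$, then $a$ is the join of $a\wedge p$ and $a\wedge p^\perp$, both of which lie in $K^!$. This proves (i). Assertion (ii) follows from (i), (Q2), and (L1)--(L3). In (iii) we have $K'\subseteq K^!$, so that $K\subseteq K'\wedge p\subseteq K$ by (i).
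\end{proof}

We say that $K$ is a context {\em for} $A$ iff $A\subseteq K^!$. Let $\cK(A)$ be the set of contexts for $A$ whose unit is $\com(A)$.

\begin{Proposition}\label{pr:extension}
If $K$ is a context for $A$ with unit $p$, then $p\le\com(A)$, and there is $K'\in\cK(A)$ with $p\in K'$ and $K'\wedge p=K$. In particular, $\cK(A)$ is not empty.
\end{Proposition}
\begin{proof}
Let $c=\com(A)$. By Proposition \ref{pr:context} (i), we have $p\in A^!$ and $A\wedge p\subseteq K$, so that $p\le c$. Hence $A\cup\{c\}\subseteq K^!$, and the set $K\cup\{c\}\cup(A\wedge c)$ is pairwise commuting. Let $B$ be a block including it. By Proposition \ref{pr:context} (i) and (iii), $K'=B\wedge c$ has the required properties. For the last assertion, take $K=\{0\}$.
\end{proof}

\section{Quantum sets in a context}\label{se:universe}

The universe $\VQ$ is the class defined recursively by the condition that $u\in\VQ$ iff $u$ is a function from a subset of $\VQ$ to $\cQ$. The {\em support} of $u$ is
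\[
L(u)=\{u(x)\mid x\in\dom u\}\cup\bigcup_{x\in\dom u}L(x).
\]
For $S\subseteq\cQ$, let $V^{(S)}$ be the class of all $u$ with $L(u)\subseteq S$. The support $L(\vu)$ of a tuple is the union of the supports of its entries. We write $\com(\vu)$ and $\cK(\vu)$ for $\com(L(\vu))$ and $\cK(L(\vu))$, and a context for $\vu$ means a context for $L(\vu)$. As usual $\check{s}=\{\langle\check{t},1\rangle\mid t\in s\}$ for a set $s$. For $S\subseteq\cQ$ we also put
\[
\Gamma_S=\{\langle\check{a},a\rangle\mid a\in S\}.
\]

Formulas are built from $x\in y$ and $x=y$ by $\neg,\wedge,\vee,\to$, the bounded quantifiers, and the unbounded quantifiers; $\leftrightarrow$ abbreviates the conjunction of two implications. A $\Delta_0$-formula is one without unbounded quantifiers. Truth values in $\cQ$ are given by interpreting $\neg,\wedge,\vee,\to$ as $\perp,\wedge,\vee,\to$ and by the rules
\begin{align*}
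\val{u\in v}&=\val{\exists y\in v\,(u=y)},\\
\val{u=v}&=\val{\forall x\in u\,(x\in v)}\wedge\val{\forall y\in v\,(y\in u)},\\
\val{\exists x\in u\,\psi(x)}&=\bigvee_{x\in\dom u}(u(x)*\val{\psi(x)}),\\
\val{\forall x\in u\,\psi(x)}&=\bigwedge_{x\in\dom u}(u(x)\to\val{\psi(x)}),\\
\val{\exists x\,\psi(x)}&=\bigvee_{v\in\VQ}\val{\psi(v)},\qquad
\val{\forall x\,\psi(x)}=\bigwedge_{v\in\VQ}\val{\psi(v)}.
\end{align*}

For a sublogic $R$ and parameters in $V^{(R)}$, we define $\val{\phi}_R\in R$ by the same rules, with the unbounded quantifiers ranging over $V^{(R)}$. Thus $\val{\phi}_R=\val{\phi}$ for $\Delta_0$-formulas. For a context $K$ and parameters in $V^{(K)}$, we write $\val{\phi}_K$ for the ordinary Boolean value in the Boolean valued universe $V^{(K)}$. For a block the two definitions agree by (L3). We use the basic theory of Boolean valued models \cite[Chapter 1]{Bel05}. In particular, every theorem of ZFC has the unit as its value in $V^{(K)}$, and the value of an existential statement is attained by some witness (the Maximum Principle).

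The {\em restriction} of $u\in\VQ$ to $p\in\cQ$ is defined recursively by
\[
\dom(u|_p)=\{x|_p\mid x\in\dom u\},\qquad
u|_p(y)=\bigvee\{u(x)\wedge p\mid x\in\dom u,\ x|_p=y\}.
\]
This is the restriction of \cite{Oz07}, with a join added because distinct elements may have the same restriction. Tuples are restricted entry by entry. The next proposition is a variant of the restriction results in \cite[\S4]{Oz07}.

\begin{Proposition}\label{pr:restriction}
Let $K$ be a context with unit $p$.

(i) If $u\in V^{(K^!)}$, then $u|_p\in V^{(K)}$, and $(u|_p)|_q=u|_q$ for all $q\in K$. If $u\in V^{(K)}$, then $u|_p=u$.

(ii) If $R$ is a sublogic with $K\subseteq R\subseteq K^!$, then for every formula $\phi$ and every $\vu$ in $V^{(R)}$ we have $\val{\phi(\vu)}_R\wedge p=\val{\phi(\vu|_p)}_K$.
\end{Proposition}
\begin{proof}
Assertion (i) follows by induction on $u$ from Proposition \ref{pr:context} (i) and the infinite distributive law in $K$.

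To prove (ii), let $u\in V^{(K^!)}$. Suppose that elements $a_x\in K^!$ and a map $F:\dom(u|_p)\to K$ satisfy $a_x\wedge p=F(x|_p)$ for all $x\in\dom u$. Applying Proposition \ref{pr:context} (ii) and grouping the terms with the same $x|_p$, we obtain
\begin{equation}\label{eq:group}
\begin{split}
p\wedge\bigvee_{x\in\dom u}(u(x)*a_x)&=\bigvee_{y\in\dom(u|_p)}(u|_p(y)\wedge F(y)),\\
p\wedge\bigwedge_{x\in\dom u}(u(x)\to a_x)&=\bigwedge_{y\in\dom(u|_p)}(u|_p(y)\Rightarrow F(y)),
\end{split}
\end{equation}
where the right-hand sides, including the implication $\Rightarrow$, are computed in $K$. These identities give (ii) for atomic formulas, by induction along the recursion that defines their values. We continue by induction on $\phi$. The connectives are handled by Proposition \ref{pr:context} (ii), and the bounded quantifiers by (\ref{eq:group}). The unbounded quantifiers are handled by Proposition \ref{pr:context} (ii) together with the fact, contained in (i), that $v\mapsto v|_p$ maps $V^{(R)}$ onto $V^{(K)}$.
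\end{proof}

If $K$ is a context for $\vu$ with unit $p$, we define the {\em value of $\phi(\vu)$ in the context $K$} by
\[
\|\phi(\vu)\|_K=\val{\phi(\vu|_p)}_K.
\]

\begin{Proposition}\label{pr:value}
Let $B$ be a block, let $p\in B$, and suppose that $K=B\wedge p$ is a context for $\vu$.

(i) $\|\phi(\vu,\vec w)\|_K=\val{\phi(\vu|_p,\vec w)}_B\wedge p$ for every tuple $\vec w$ in $V^{(B)}$, possibly empty.

(ii) $\|\phi(\vu)\|_{K\wedge q}=\|\phi(\vu)\|_K\wedge q$ for every $q\in K$.
\end{Proposition}
\begin{proof}
For (i), apply Proposition \ref{pr:restriction} to $K$, $R=B$, and the parameters $\vu|_p,\vec w$. The same proposition, applied to $K\wedge q=B\wedge q$, gives $\val{\phi(\vu|_p)}_B\wedge q=\|\phi(\vu)\|_{K\wedge q}$. Together with (i) this proves (ii).
\end{proof}

\section{Transfer principle for prenex theorems}\label{se:prenex}

An unbounded quantifier whose variable is not free in its scope has no effect on truth values, and we assume from now on that such quantifiers have been deleted. In the notation $\phi(\vx)$, the list $\vx$ will consist of exactly the free variables of $\phi$. Nothing is lost by this in (\ref{eq:transfer}), since further parameters can only decrease the commutator.

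As in \cite{Ta81,Oz07}, we add to the language predicate symbols $\com(x_1,\ldots,x_n)$, with $\val{\com(\vu)}=\com(\vu)$. The letters $\phi,\psi$ continue to denote formulas without these symbols. The {\em guarded form} $\phi\g$ of $\phi$ is defined recursively. The operation fixes atomic formulas, commutes with the connectives and the bounded quantifiers, and satisfies
\begin{align*}
(\exists y\,\psi(\vx,y))\g&=\exists y\,(\com(\vx,y)\wedge\psi\g(\vx,y)),\\
(\forall y\,\psi(\vx,y))\g&=\forall y\,(\com(\vx,y)\to\psi\g(\vx,y)).
\end{align*}

We shall compare $\val{\phi\g(\vu)}$ with the {\em upper} and {\em lower values}
\[
\phi^+(\vu)=\bigvee_{K\in\cK(\vu)}\|\phi(\vu)\|_K,\qquad
\phi^-(\vu)=\bigwedge_{K\in\cK(\vu)}\|\phi(\vu)\|_K.
\]
They satisfy $\phi^-(\vu)\le\phi^+(\vu)\le\com(\vu)$, and they are unchanged when $\phi(\vx)$ is replaced by a formula $\phi'(\vx)$ equivalent to it in ZFC. By (Q2) we have
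\begin{equation}\label{eq:dual}
(\neg\phi)^\pm(\vu)=\com(\vu)\wedge\phi^\mp(\vu)^\perp.
\end{equation}

The main difficulty is that successive quantifiers may call for different contexts. The following proposition overcomes it by providing a witness that determines its own context.

\begin{Proposition}\label{pr:witness}
For every formula $\psi(\vx,y)$, every $\vu$ in $\VQ$, and every $K\in\cK(\vu)$, there is $v\in\VQ$ such that $\cK(\vu,v)=\{K\}$ and
$\|\psi(\vu,v)\|_K=\|\exists y\,\psi(\vu,y)\|_K$.
\end{Proposition}
\begin{proof}
Let $c=\com(\vu)$ and write $K=B\wedge c$ with a block $B\ni c$. By the Maximum Principle there is $w\in V^{(B)}$ with
$\val{\psi(\vu|_c,w)}_B=\val{\exists y\,\psi(\vu|_c,y)}_B$.
Put $v=w$ if $\Gamma_B\in\dom w$, and $v=w\cup\{\langle\Gamma_B,0\rangle\}$ otherwise. Then $\val{v=w}_B=1$ and $L(v)=B$. The required equality of values follows from Proposition \ref{pr:value} (i).

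Since $B\subseteq K^!$, the context $K$ is a context for $(\vu,v)$. Hence $c\le\com(\vu,v)\le\com(\vu)=c$, and $K\in\cK(\vu,v)$. Any $K'\in\cK(\vu,v)$ has unit $c$ and includes $L(v)\wedge c=K$ by Proposition \ref{pr:context} (i). Thus $K'=K$ by Proposition \ref{pr:context} (iii).
\end{proof}

\begin{Proposition}\label{pr:join}
For every formula $\psi(\vx,y)$ and every $\vu$ in $\VQ$, we have
\[
\bigvee_{v\in\VQ}\psi^-(\vu,v)=\bigvee_{v\in\VQ}\psi^+(\vu,v)=(\exists y\,\psi)^+(\vu).
\]
\end{Proposition}
\begin{proof}
The first term is at most the second, and Proposition \ref{pr:witness} shows that the third is at most the first. It remains to bound the second by the third. Let $v\in\VQ$, $q=\com(\vu,v)$, and $K\in\cK(\vu,v)$. Then $K$ is a context for $\vu$, so that Proposition \ref{pr:extension} gives $K'\in\cK(\vu)$ with $q\in K'$ and $K'\wedge q=K$. By Proposition \ref{pr:value} (ii),
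\[
\|\psi(\vu,v)\|_K\le\|\exists y\,\psi(\vu,y)\|_K
=\|\exists y\,\psi(\vu,y)\|_{K'}\wedge q\le(\exists y\,\psi)^+(\vu).\qedhere
\]
\end{proof}

Call a formula $\phi(\vx)$ {\em tame} iff for every $\vu$ in $\VQ$ the value $\val{\phi\g(\vu)}$ commutes with $\com(\vu)$ and
\[
\phi^-(\vu)\le\val{\phi\g(\vu)}\wedge\com(\vu)\le\phi^+(\vu).
\]

\begin{Proposition}\label{pr:tame}
(i) Every $\Delta_0$-formula is tame.

(ii) If $\psi(\vx,y)$ is tame, then so are $\exists y\,\psi$ and $\forall y\,\psi$, and we have
\[
\val{(\exists y\,\psi)\g(\vu)}=(\exists y\,\psi)^+(\vu),\qquad
\val{(\forall y\,\psi)\g(\vu)}=\com(\vu)^\perp\vee(\forall y\,\psi)^-(\vu).
\]
\end{Proposition}
\begin{proof}
Let $c=\com(\vu)$. If $\phi$ is a $\Delta_0$-formula and $K\in\cK(\vu)$, then $\val{\phi\g(\vu)}=\val{\phi(\vu)}_{K^!}$. This element commutes with $c$, and its meet with $c$ is $\|\phi(\vu)\|_K$ by Proposition \ref{pr:restriction} (ii). This proves (i).

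For (ii), put $q_v=\com(\vu,v)$ and $a_v=\val{\psi\g(\vu,v)}$. By assumption $q_v\wedge a_v$ lies between $\psi^-(\vu,v)$ and $\psi^+(\vu,v)$. Taking the join over $v$, we obtain the first formula from Proposition \ref{pr:join}.

Since $q_v$ commutes with $a_v$, (L3) and (Q2) give
$(q_v\to a_v)^\perp=q_v\wedge(q_v\wedge a_v)^\perp$.
By (\ref{eq:dual}), this element lies between $(\neg\psi)^-(\vu,v)$ and $(\neg\psi)^+(\vu,v)$. Proposition \ref{pr:join} for $\neg\psi$ and (\ref{eq:dual}) now yield
\[
\val{(\forall y\,\psi)\g(\vu)}^\perp=\bigvee_{v\in\VQ}(q_v\to a_v)^\perp
=(\exists y\,\neg\psi)^+(\vu)=c\wedge(\forall y\,\psi)^-(\vu)^\perp,
\]
which is the second formula.

The first value is below $c$ and the second is above $c^\perp$, so that both commute with $c$. Their meets with $c$ are $(\exists y\,\psi)^+(\vu)$ and $(\forall y\,\psi)^-(\vu)$, respectively. Hence both formulas are tame.
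\end{proof}

A formula is {\em prenex} iff it consists of a string of unbounded quantifiers, possibly empty, followed by a $\Delta_0$-formula. We arrive at our first main result.

\begin{Theorem}[Prenex Transfer Principle]\label{th:prenex}
Let $\cQ$ be any logic, let $\phi(\vx)$ be a prenex formula, and let $\vu$ be in $\VQ$.

(i) If $\phi$ begins with an unbounded $\exists$, then $\val{\phi\g(\vu)}=\phi^+(\vu)$.

(ii) If $\phi$ begins with an unbounded $\forall$, then $\val{\phi\g(\vu)}=\com(\vu)^\perp\vee\phi^-(\vu)$.

(iii) If $\phi$ is provable in ZFC, then $\com(\vu)\le\val{\phi\g(\vu)}$. If $\neg\phi$ is provable in ZFC, then $\val{\phi\g(\vu)}\le\com(\vu)^\perp$.
\end{Theorem}
\begin{proof}
By Proposition \ref{pr:tame} and induction on the string of quantifiers, $\phi$ is tame and (i) and (ii) hold. If ZFC proves $\phi$, then $\|\phi(\vu)\|_K=\com(\vu)$ for all $K\in\cK(\vu)$, so that $\phi^-(\vu)=\com(\vu)$. If ZFC proves $\neg\phi$, then likewise $\phi^+(\vu)=0$. Thus (iii) follows from tameness.
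\end{proof}

By (i), the lower bound in (iii) is attained by every prenex theorem that begins with an unbounded $\exists$. For example, the theorem $\exists v\,\forall t\,(t\in v\leftrightarrow t\subseteq u)$ gives
\[
\com(u)=\val{\exists v\,(\com(u,v)\wedge\forall t\,(\com(u,v,t)\to(t\in v\leftrightarrow t\subseteq u)))},
\]
which contains Takeuti's Axiom of Power Set as quoted in \cite[\S3]{Oz07}.

Guards on the universal quantifiers are needed in every non-Boolean logic. Indeed, the logically valid sentence
\[
\forall x\,\forall y\,\forall z\,(z\notin x\vee(z\in x\wedge z\in y)\vee(z\in x\wedge z\notin y))
\]
has value at most $a^\perp\vee(a\wedge b)\vee(a\wedge b^\perp)$, as is seen from $x=\{\langle\emptyset,a\rangle\}$, $y=\{\langle\emptyset,b\rangle\}$, and $z=\emptyset$. By the orthomodular law, this bound is $1$ only if $a$ commutes with $b$.

\section{Transfer principle for all theorems}\label{se:full}

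We say that the {\em Full Transfer Principle} holds for $\cQ$ iff (\ref{eq:transfer}) holds for every formula $\phi(\vx)$ provable in ZFC.

This principle can fail. Let $\cQ$ be the lattice of all projections on $L^2[0,1]$, and consider the logically equivalent formulas
\[
\pi(s,x):\ \forall y\,(y\subseteq s\to y\in x),\qquad
\sigma(s,x):\ \exists z\,\forall y\,(z=x\wedge(y\subseteq s\to y\in z)).
\]
Substitute for $s$ and $x$ the check names of $\omega$ and of its power set $\Pow(\omega)$. Both formulas then have value $1$ in an atomic block. They have value $0$ in the block of multiplication operators, since the Lebesgue measure algebra adds a new subset of $\omega$. By Theorem \ref{th:prenex} we have $\val{\sigma\g}=1$ and $\val{\pi\g}=0$. Hence the guarded form of the theorem $\neg\sigma\vee\pi$ has value $0$.

We shall show that disagreement between blocks is the only obstruction, and that it can be detected in the lattice. A logic $\cQ$ is called {\em block-homogeneous} iff it satisfies the following condition.

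\begin{quote}
(H) If $B_1,B_2$ are blocks and $b_1\in B_1$, $b_2\in B_2$ are not orthogonal, then there are $g_i\in B_i$ with $0\ne g_i\le b_i$ $(i=1,2)$ and a Boolean isomorphism $\theta:B_1\wedge g_1\to B_2\wedge g_2$ such that $\theta(d\wedge g_1)=d\wedge g_2$ for all $d\in B_1\cap B_2$.
\end{quote}

\begin{Theorem}[Full Transfer Principle]\label{th:full}
For any logic $\cQ$, the following conditions are equivalent.

(i) The Full Transfer Principle holds for $\cQ$.

(ii) $\val{\phi(\vu)}_{B_1}=\val{\phi(\vu)}_{B_2}$ for all formulas $\phi$, all blocks $B_1,B_2$, and all $\vu$ in $V^{(B_1\cap B_2)}$.

(iii) $\cQ$ is block-homogeneous.

(iv) For every formula $\phi$, every $\vu$ in $\VQ$, and every context $K$ for $\vu$ with unit $p$, we have $\val{\phi\g(\vu)}\in K^!$ and $\val{\phi\g(\vu)}\wedge p=\|\phi(\vu)\|_K$.
\end{Theorem}

Conditions (i), (ii), and (iv) are schemes. The proof shows that a single instance of (i) implies (iii), and that (iii) implies every instance of the three schemes.

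\begin{proof}
(i)$\Rightarrow$(ii). Choose prenex formulas $\sigma(\vx)$ and $\pi(\vx)$, logically equivalent to $\phi(\vx)$, which begin with an unbounded $\exists$ and an unbounded $\forall$, respectively. To obtain them, take any prenex form of $\phi$, conjoin $z=z$ to its matrix for a new variable $z$, and prefix $\exists z$ or $\forall z$. For $\vu$ in $V^{(B_1\cap B_2)}$ we have $\com(\vu)=1$ and $B_1,B_2\in\cK(\vu)$. Apply (i) to the theorem $\neg\sigma\vee\pi$. By Theorem \ref{th:prenex} we obtain $\phi^+(\vu)^\perp\vee\phi^-(\vu)=1$. Since $\phi^-(\vu)\le\phi^+(\vu)$, the orthomodular law gives $\phi^-(\vu)=\phi^+(\vu)$. Both values in (ii) lie between these two elements, and so they are equal.

(ii)$\Rightarrow$(iii). Let $B_1,B_2,b_1,b_2$ be as in (H), let $D=B_1\cap B_2$, and let $F$ be the set of all maps from $B_1$ to $B_2$. Let $\Psi(H)$ be the conjunction of the following statements.

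(a) $H\subseteq\check{B}_2$. For each $a\in\check{B}_2$, exactly one of $a$ and $a^\perp$ is in $H$. For each $S$ in the check name of $\Pow(B_2)$, we have $\bigvee S\in H$ if and only if $S\cap H\ne\emptyset$.

(b) $\check{b}_2\in H$ and $H\cap\check{D}=\Gamma_D$.

(c) Every subset of $\check{B}_1$ is of the form $f^{-1}(H)$ with $f\in\check{F}$.

\noindent
In (a), the symbols $\perp$ and $\bigvee$ stand for the check names of the corresponding maps $B_2\to B_2$ and $\Pow(B_2)\to B_2$. Thus all the parameters of $\exists H\,\Psi(H)$ belong to $V^{(D)}$.

In $V^{(B_2)}$ take $H=\Gamma_{B_2}$, so that $\val{\check{a}\in H}_{B_2}=a$ for all $a\in B_2$. Then (a) has value $1$ and (b) has value $b_2$. Statement (c) also has value $1$. Indeed, given $X\in V^{(B_2)}$, define $f\in F$ by $f(e)=\val{\check{e}\in X}_{B_2}$; then $\val{X\cap\check{B}_1=\check{f}^{-1}(H)}_{B_2}=1$. It follows from (ii) that
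\[
d_0:=\val{\exists H\,\Psi(H)}_{B_1}=\val{\exists H\,\Psi(H)}_{B_2}\ge b_2.
\]
Both $b_1$ and $d_0$ belong to $B_1$. If $b_1\wedge d_0=0$, we would have $b_1\le d_0^\perp\le b_2^\perp$. Hence $b_1\wedge d_0\ne0$.

By the Maximum Principle, choose $H\in V^{(B_1)}$ with $\val{\Psi(H)}_{B_1}=d_0$. Applying (c) to the subset $\Gamma_{B_1}$ of $\check{B}_1$, we find $f\in F$ such that
\[
g_1:=b_1\wedge d_0\wedge\val{\Gamma_{B_1}=\check{f}^{-1}(H)}_{B_1}\ne0.
\]
Define $k:B_2\to B_1\wedge g_1$ by $k(a)=\val{\check{a}\in H}_{B_1}\wedge g_1$. By (a), $k$ is a complete Boolean homomorphism. By (b), we have $k(b_2)=g_1$ and $k(d)=d\wedge g_1$ for $d\in D$. By the choice of $g_1$, we have $k(f(e))=e\wedge g_1$ for $e\in B_1$, so that $k$ is onto. Let $g_2$ be the complement of the largest element of the kernel of $k$. Then $k$ maps $B_2\wedge g_2$ isomorphically onto $B_1\wedge g_1$, and $k(d\wedge g_2)=d\wedge g_1$ for $d\in D$. Moreover $g_2\ne0$, and $g_2\le b_2$ because $k(b_2^\perp)=0$. The inverse isomorphism is the required $\theta$.

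(iii)$\Rightarrow$(ii). Let $D=B_1\cap B_2$, $b_1=\val{\phi(\vu)}_{B_1}$, and $b_2=\val{\neg\phi(\vu)}_{B_2}$. Suppose that $b_1$ and $b_2$ are not orthogonal, and take $g_1,g_2,\theta$ from (H). The isomorphism $\theta$ induces a bijection
\[
\tilde\theta:V^{(B_1\wedge g_1)}\to V^{(B_2\wedge g_2)},\qquad
\tilde\theta(w)=\{\langle\tilde\theta(x),\theta(w(x))\rangle\mid x\in\dom w\},
\]
under which the Boolean values of all formulas correspond by $\theta$. Since $\theta$ preserves joins and sends $d\wedge g_1$ to $d\wedge g_2$ for $d\in D$, induction on $u$ gives $\tilde\theta(u|_{g_1})=u|_{g_2}$ for all $u\in V^{(D)}$. By Proposition \ref{pr:restriction} (ii), we obtain
\[
g_2=\theta(b_1\wedge g_1)=\theta\bigl(\val{\phi(\vu|_{g_1})}_{B_1\wedge g_1}\bigr)
=\val{\phi(\vu|_{g_2})}_{B_2\wedge g_2}=b_2^\perp\wedge g_2=0,
\]
a contradiction. Thus $\val{\phi(\vu)}_{B_1}\le\val{\phi(\vu)}_{B_2}$, and (ii) follows by symmetry.

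(ii)$\Rightarrow$(iv). We first note that $\phi^-(\vu)=\phi^+(\vu)$ for every $\phi$ and every $\vu$ in $\VQ$. Indeed, let $c=\com(\vu)$ and $K_1,K_2\in\cK(\vu)$, and write $K_i=B_i\wedge c$ with blocks $B_i\ni c$. Then $\vu|_c$ lies in $V^{(B_1\cap B_2)}$, so that $\|\phi(\vu)\|_{K_1}=\|\phi(\vu)\|_{K_2}$ by (ii) and Proposition \ref{pr:value} (i).

We now prove (iv) by induction on $\phi$, simultaneously for all $\vu$ and $K$. The atomic case is Proposition \ref{pr:restriction} (ii) with $R=K^!$. A context for $\vu$ is also a context for any tuple made up of entries of $\vu$ and elements of their domains. Hence the steps for the connectives and the bounded quantifiers follow from Proposition \ref{pr:context} (ii) and (\ref{eq:group}).

Let $\phi$ be $\exists y\,\psi$ or $\forall y\,\psi$. The induction hypothesis, applied to the contexts in $\cK(\vu,v)$ for all $\vu$ and $v$, shows that $\psi$ is tame. Hence $\phi$ is tame by Proposition \ref{pr:tame}. Given $\vu$ and $K$, put $a=\val{\phi\g(\vu)}$ and $c=\com(\vu)$, and use Proposition \ref{pr:extension} to choose $K'\in\cK(\vu)$ with $p\in K'$ and $K'\wedge p=K$. By tameness and the equality $\phi^-(\vu)=\phi^+(\vu)$, the element $a$ commutes with $c$ and $a\wedge c=\|\phi(\vu)\|_{K'}\in K'$. Thus $a\in(K')^!\subseteq K^!$ by Proposition \ref{pr:context} (i), and
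$a\wedge p=\|\phi(\vu)\|_{K'}\wedge p=\|\phi(\vu)\|_K$
by Proposition \ref{pr:value} (ii).

(iv)$\Rightarrow$(i). Take any $K\in\cK(\vu)$. If ZFC proves $\phi$, then $\|\phi(\vu)\|_K=\com(\vu)$, and (\ref{eq:transfer}) follows.
\end{proof}

\begin{Corollary}\label{co:atomic}
The Full Transfer Principle holds for every logic all of whose blocks are atomic. In particular, it holds for every finite orthomodular lattice and for the projection lattice of every finite dimensional Hilbert space.
\end{Corollary}
\begin{proof}
In (H), each $b_i$ is a join of atoms of $B_i$. Hence there are atoms $g_i\le b_i$ of $B_i$ such that $g_1$ and $g_2$ are not orthogonal. For $d\in B_1\cap B_2$, each $g_i$ is below $d$ or below $d^\perp$, and the same alternative must occur for both. Thus the isomorphism $\{0,g_1\}\to\{0,g_2\}$ is as required.
\end{proof}

\section{Applications to von Neumann algebras}\label{se:operator}

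Let $\cM$ be a von Neumann algebra and $\cP(\cM)$ its projection lattice. Two projections commute in the lattice if and only if they commute as operators. Hence the blocks of $\cP(\cM)$ are the lattices $\cP(\cA)$, where $\cA$ is a maximal abelian $*$-subalgebra, or {\em masa}, of $\cM$. For the structure theory used below we refer to \cite[Chapters IV and V]{Tak79}.

Let $\cD\subseteq\cA$ be abelian von Neumann algebras with the same unit. A nonzero $g\in\cP(\cA)$ is an {\em atom over $\cD$} iff every projection of $\cA$ below $g$ has the form $dg$ with $d\in\cP(\cD)$. In this case $\cA g=\cD g$, and every nonzero projection of $\cA$ below $g$ is again an atom over $\cD$.

\begin{Proposition}\label{pr:infinite}
If $\cM$ is not finite, then $\cP(\cM)$ is not block-homogeneous.
\end{Proposition}
\begin{proof}
Since $\cM$ has a nonzero properly infinite direct summand, we can write
$\cM=\cM_0\oplus(\cN\vtimes\mathcal{B}(L^2(\T)))$ with $\cN\ne0$, where $\T$ is the circle with its normalized Haar measure. Let $\ell^\infty$ be the algebra of operators on $L^2(\T)$ that are diagonal in the Fourier basis, and let $L^\infty$ be the algebra of multiplication operators. Choose masas $\cA_0\subseteq\cM_0$ and $\cC\subseteq\cN$. By the commutation theorem for tensor products,
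\[
\cA_1=\cA_0\oplus(\cC\vtimes\ell^\infty),\qquad
\cA_2=\cA_0\oplus(\cC\vtimes L^\infty)
\]
are masas of $\cM$. An element of $\cC\vtimes\ell^\infty$ is a bounded two-sided sequence in $\cC$, and it is constant if it commutes with the bilateral shift, which belongs to $1\otimes L^\infty$. Hence $\cD:=\cA_1\cap\cA_2=\cA_0\oplus(\cC\otimes1)$.

Let $b_1=1\otimes e$, where $e$ is a minimal projection of $\ell^\infty$, and let $b_2=1\otimes1$. These projections are not orthogonal, and $b_1$ is an atom of $\cA_1$ over $\cD$. If (H) held, then $g_1$ would be an atom of $\cA_1$ over $\cD$. Through $\theta$, the projection $g_2\in\cC\vtimes L^\infty$ would be an atom of $\cA_2$ over $\cD$.

Let $\chi_1,\ldots,\chi_n$ be the characteristic functions of a partition of $\T$ into $n$ equal arcs. There are $d_j\in\cP(\cC)$ with $g_2(1\otimes\chi_j)=g_2(d_j\otimes1)$. These products are mutually orthogonal, so that they are unchanged when $d_j$ is replaced by $d_j\prod_{i<j}(1-d_i)$. We may therefore assume that the $d_j$ are mutually orthogonal. Now
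\[
g_2=\sum_{j}g_2(d_j\otimes\chi_j)\le\sum_j d_j\otimes\chi_j.
\]
Integration over $\T$ defines a faithful positive map $E:\cC\vtimes L^\infty\to\cC$, and the last inequality gives $E(g_2)\le1/n$. As $n$ is arbitrary, we obtain $g_2=0$, a contradiction.
\end{proof}

For the converse we use the relative form of Maharam's theorem \cite{Ma50}; see \cite[\S333]{Fr}, where it is stated for measure algebras. We need only the following case.

\begin{quote}
(M) Let $\cA$ be an abelian von Neumann algebra with a faithful normal state, and let $\cD$ be a von Neumann subalgebra with the same unit. If $\cA$ is generated by $\cD$ and a countable set, and has no atom over $\cD$, then there is a $*$-isomorphism of $\cA$ onto $\cD\vtimes L^\infty[0,1]$ that sends each $d\in\cD$ to $d\otimes1$.
\end{quote}

\begin{Proposition}\label{pr:finite}
If $\cM$ is finite and is generated by its center and a countable set, then $\cP(\cM)$ is block-homogeneous.
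\end{Proposition}
\begin{proof}
Let $\cA_1,\cA_2$ be masas, and let $b_i\in\cP(\cA_i)$ satisfy $b_1b_2\ne0$. The algebra $\cM$ is a direct sum of algebras with faithful normal tracial states, and it suffices to find $g_1,g_2,\theta$ in one summand in which $b_1b_2$ is nonzero. We may thus assume that $\cM$ has such a state. Put $\cD=\cA_1\cap\cA_2$, which includes the center $\mathcal{Z}$ of $\cM$.

By assumption there is a sequence $(x_n)$ such that $\bigcup_n\mathcal{Z}x_n$ spans a $\sigma$-weakly dense subspace of $\cM$. The trace preserving conditional expectation $E_i$ of $\cM$ onto $\cA_i$ is normal and $\mathcal{Z}$-linear. Hence $\bigcup_n\mathcal{Z}E_i(x_n)$ spans a $\sigma$-weakly dense subspace of $\cA_i$. In particular, $\cA_i$ is generated by $\cD$ and a countable set.

Consider the finite von Neumann algebra $\cN=\cD'\cap\cM$. Both $\cA_1$ and $\cA_2$ are masas of $\cN$, so that both include its center. The center of $\cN$ is therefore exactly $\cD$. For $e\in\cP(\cN)$, let $s(e)\in\cP(\cD)$ be its central support in $\cN$. Recall that $d\mapsto de$ is a $*$-isomorphism of $\cD s(e)$ onto $\cD e$. From $b_1b_2\ne0$ we have $s(b_1)s(b_2)\ne0$. Choose a nonzero $z\in\cP(\cD)$ below $s(b_1)s(b_2)$ such that $\cN z$ is of type II$_1$ or of type I$_n$ for some finite $n$. Replacing $b_i$ by $b_iz$, we may assume that $s(b_1)=s(b_2)=z$.

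Suppose that $\cN z$ is of type II$_1$. If $g\le z$ were an atom of $\cA_i$ over $\cD$, then $\cA_ig=\cD g$ would be both maximal abelian and central in $g\cN g$. Then $g$ would be a nonzero abelian projection of $\cN z$, which is impossible. Hence (M) applies to $\cD b_i\subseteq\cA_ib_i$, and we obtain $*$-isomorphisms
\[
\cA_1b_1\cong\cD z\vtimes L^\infty[0,1]\cong\cA_2b_2
\]
under which $db_1$, $dz\otimes1$, and $db_2$ correspond for all $d\in\cD$. Thus (H) is satisfied with $g_i=b_i$.

Suppose that $\cN z$ is of type I$_n$. We claim that every nonzero projection $e\in\cA_iz$ majorizes an atom of $\cA_i$ over $\cD$; compare \cite{Kad84}. Let $T:\cN z\to\cD z$ be the center valued trace. For a projection $f\in\cN z$, the operator $T(f)$ has support $s(f)$ and spectrum contained in $\{0,1/n,\ldots,1\}$. We can therefore choose a nonzero projection $g\le e$ in $\cA_i$ for which $\lambda=\|T(g)\|$ is least. Every projection $f\le g$ in $\cA_i$ satisfies $T(f)=\lambda s(f)$. Otherwise $T(f)$ would have a spectral value $\mu$ with $0<\mu<\lambda$, and for the corresponding spectral projection $d\in\cD$ we would have $\|T(fd)\|=\mu$, against the choice of $g$. Applying this to $f$ and to $gs(f)$, which have the same central support, we obtain $T(gs(f)-f)=0$. Since $f\le gs(f)$ and $T$ is faithful, $f=gs(f)$. This proves the claim.

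Now take an atom $h\le b_1$ of $\cA_1$ over $\cD$. Since $s(h)\le z=s(b_2)$, we have $b_2s(h)\ne0$, and there is an atom $g_2\le b_2s(h)$ of $\cA_2$ over $\cD$. Put $g_1=hs(g_2)$. Then $s(g_1)=s(g_2)\ne0$, and $dg_1\mapsto dg_2$ is a $*$-isomorphism of $\cA_1g_1=\cD g_1$ onto $\cA_2g_2=\cD g_2$. Thus (H) is satisfied in this case as well.
\end{proof}

\begin{Theorem}\label{th:vN}
Let $\cM$ be a von Neumann algebra generated by its center and a countable set, for instance any von Neumann algebra on a separable Hilbert space. The following conditions are equivalent.

(i) The Full Transfer Principle holds for $\cP(\cM)$.

(ii) $\cM$ is finite.

(iii) $\cP(\cM)$ is a modular lattice.

\noindent
The implication (i)$\Rightarrow$(ii) holds for every von Neumann algebra.
\end{Theorem}
\begin{proof}
By Theorem \ref{th:full}, the implication (i)$\Rightarrow$(ii) follows from Proposition \ref{pr:infinite}, and its converse from Proposition \ref{pr:finite}. The equivalence of (ii) and (iii) is classical; see \cite{Red98}.
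\end{proof}

The theorem covers every finite algebra of type I, since such an algebra is generated by its center and countably many matrix units. For factors of type II$_1$, the resulting set theory can be identified completely.

\begin{Corollary}
Let $\cQ$ be the projection lattice of a type II$_1$ factor on a separable Hilbert space, and let $\phi$ be a sentence of set theory. Then $\val{\phi\g}=1$ if $\phi$ holds in the Boolean valued universe over the Lebesgue measure algebra, and $\val{\phi\g}=0$ otherwise.
\end{Corollary}
\begin{proof}
By Theorems \ref{th:vN} and \ref{th:full} (iv), we have $\val{\phi\g}=\val{\phi}_B$ for every block $B$. This value belongs to all blocks, so that it is central and equals $0$ or $1$. A masa of the factor has no minimal projections and has separable predual. Hence each $B$ is isomorphic to the Lebesgue measure algebra.
\end{proof}

The countability assumption in Theorem \ref{th:vN} cannot be omitted.

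\begin{Proposition}\label{pr:nonseparable}
There is a type II$_1$ factor $\cM$ on a nonseparable Hilbert space such that the Full Transfer Principle fails for $\cP(\cM)$.
\end{Proposition}
\begin{proof}
Let $G_1=\mathbb{Z}$, let $G_2$ be the free abelian group on $\aleph_1$ generators, and let $G$ be their free product. For $t\in G\setminus G_i$, the set $\{hth^{-1}\mid h\in G_i\}$ is infinite. It follows that the group von Neumann algebra $\cM$ of $G$ is a type II$_1$ factor and that each $G_i$ generates a masa. The corresponding blocks are the measure algebras of $\T$ and $\T^{\aleph_1}$, which are homogeneous of Maharam types $\aleph_0$ and $\aleph_1$ \cite[Chapter 33]{Fr}. They have no isomorphic nonzero principal ideals, so that (H) fails for $b_1=b_2=1$.
\end{proof}

\section{Concluding Remarks}\label{se:remarks}

Birkhoff and von Neumann \cite{BN36} postulated the modular law for quantum logic, although it fails for the closed subspaces of an infinite dimensional Hilbert space. Theorem \ref{th:vN} gives this postulate a set theoretical meaning. Among the projection lattices of von Neumann algebras on separable Hilbert spaces, the modular ones are exactly those in which all theorems of ZFC hold under Takeuti's relativization. In the other cases, which include all algebras of type III, every theorem still transfers in prenex form, but logically equivalent formulas may receive different values.

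Ozawa \cite[\S7]{Oz07} asked how quantum set theory depends on the choice of the implication, and he showed in \cite{Oz24} that the order between quantum reals does depend on it. Neither condition (H) nor the values $\phi^\pm$ involve $\to$ or $*$. Thus the validity of the Full Transfer Principle is the same for all choices satisfying (L1)--(L3), and so is the value of every guarded prenex formula with at least one unbounded quantifier.

Two questions remain. Takeuti's commutator depends on the whole support of a quantum set, including the supports of elements that belong to it with value $0$. Proposition \ref{pr:witness} makes use of this feature, and we do not know how much of Theorem \ref{th:prenex} remains true for a commutator defined so as to ignore such elements. Also, for finite von Neumann algebras that are not countably generated over their centers, Theorem \ref{th:full} reduces full transfer to the problem (H) on pairs of masas. By Proposition \ref{pr:nonseparable} the type of the algebra does not settle this problem, and it would be interesting to solve it for ultrapowers of type II$_1$ factors.

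\end{document}
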